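\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bB}{\bm{B}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SB}{^{\rm SB}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{Sharp convergence rates for blood vessel models: 3D-1D to 1D}
\author{Claude}
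\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the 1D Green's function model of Ohm and Strikwerda approximates their 3D-1D Darcy--Poiseuille system for perfusion around a vessel of radius $\epsilon$ with a free end. Under the same hypotheses and in the same norm, we improve their error bound $\epsilon^{1/2}\abs{\log\epsilon}$ to the optimal bound $\epsilon$, and we compute the leading constant in terms of the centerline curvature. This constant vanishes in two situations. If the radius takes a critical value along all curved parts of the vessel, the error has exact order $\epsilon/\abs{\log\epsilon}$. If the vessel is straight, the optimal bound is $\epsilon^{3/2}/\abs{\log\epsilon}$. For every vessel, the error in the interior pressure has exact order $\epsilon^2\abs{\log\epsilon}$, with an explicit profile concentrated at the tip. The proofs rest on new estimates for the 1D integrodifferential equation, including an $L^\infty$ bound that is uniform in $\epsilon$.
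\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Blood reaches a tissue through vessels that are far longer than they are wide, and most models of perfusion use this to lower the dimension of the problem. In 3D-1D models \cite{DQ,LZ}, an ordinary differential equation along the vessel is coupled to a PDE in the tissue. Green's function methods \cite{Secomb} go further and replace the PDE by a line integral. To choose between these descriptions one needs to know how much accuracy the second reduction costs.

Ohm and Strikwerda \cite{OS1,OS2} connected these levels rigorously for a curved, permeable vessel of maximum radius $\epsilon$ with one free end. The main result of \cite{OS1} bounds the difference between their 3D-1D and 1D solutions by $C\epsilon^{1/2}\abs{\log\epsilon}$. They trace this rate to a factor $\epsilon^{-1/2}$ in their $L^\infty$ estimates for the 1D equation, and their numerics suggest that this factor is absent at least for the interior pressure. We know of no later improvement of either estimate.

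In this paper we find the true size of the error. It is of order $\epsilon$, with no logarithm, and it is caused by the curvature of the centerline. The base and the tip of the vessel produce smaller errors, of orders $\epsilon^{3/2}/\abs{\log\epsilon}$ and $\epsilon^2\abs{\log\epsilon}$. The first of these dominates when the vessel is straight, and the second dominates in the interior pressure.

\subsection{Vessel geometry}
We work in the setting of \cite{OS1}. The tissue occupies $\R^3_+=\{z>0\}$. The centerline is a unit speed $C^2$ curve $\X(s)$, $0\le s\le1$, with curvature $\kappa=\abs{\X_{ss}}$. It starts on $\{z=0\}$ with $\X_s(0)=\be_z$, and for some $c_\Gamma>0$,
\begin{equation}\label{eq:cGamma}
\abs{\X(s)-\X(t)}\ge c_\Gamma\abs{s-t}\,,\qquad \X(s)\cdot\be_z\ge c_\Gamma s\,.
\end{equation}
The radius function $a:[0,1]\to[0,1]$ belongs to $C^2[0,1)$. It may depend on $\epsilon$, but for fixed $C_a,\delta>0$,
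\begin{equation}\label{eq:radius}
\begin{gathered}
\abs{aa'}+\abs{a^3a''}\le C_a\ \text{ on }[0,1)\,,\qquad a\ge 1/C_a\ \text{ on }[0,1-\delta]\,,\\
\abs{a-\sqrt{1-s^2}}\le C_a\epsilon^2\sqrt{1-s^2}\ \text{ on }(1-\delta,1]\,.
\end{gathered}
\end{equation}
The vessel $\mc V_\epsilon$ is the union of the discs of radius $\epsilon a(s)$ centered at $\X(s)$ and normal to the curve. Its lateral surface $\Gamma_\epsilon$ has area element $\mc J_\epsilon(s,\theta)\,d\theta\,ds$. We set $\Omega_\epsilon=\R^3_+\setminus\ov{\mc V_\epsilon}$, and $\bm n$ is the normal pointing out of $\Omega_\epsilon$.

\subsection{The 3D-1D model and the 1D model}
Fix conductivities $\eta,\omega>0$ and an inlet pressure $p_0\in\R$. The 3D-1D system for the exterior pressure $q$ and the interior pressure $p(s)$ is
\begin{equation}\label{eq:3D1D}
\Delta q=0\ \text{ in }\Omega_\epsilon\,,\qquad
\frac{\p q}{\p\bm n}=\frac\omega\epsilon(p-q)\ \text{ on }\Gamma_\epsilon\,,\qquad
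\int_0^{2\pi}\frac{\p q}{\p\bm n}\,\mc J_\epsilon\,d\theta=\eta(a^4p_s)_s\,,
\end{equation}
with $p(0)=p_0$, no flux through $\{z=0\}$, and $q\to0$ at infinity. Let $D^{1,2}(\Omega_\epsilon)=\{g\in L^6:\nabla g\in L^2\}$, with norm $\norm{\nabla g}_{L^2}$. Let $\mc H^a$ be the space on $(0,1)$ with norm $\norm\gamma_{L^2}+\norm{a^2\gamma_s}_{L^2}$, and let $\mc H^a_0=\{\gamma\in\mc H^a:\gamma(0)=0\}$. Define
\begin{equation}\label{eq:form}
\mc B\big((q,p),(g,\gamma)\big)=\int_{\Omega_\epsilon}\nabla q\cdot\nabla g+\frac\omega\epsilon\int_{\Gamma_\epsilon}(p-q)(\gamma-g)+\eta\int_0^1a^4p_s\gamma_s\,.
\end{equation}
By \cite[Theorem 1.1]{OS1}, the system has a unique weak solution: a pair $(q,p)\in D^{1,2}\times\mc H^a$ with $p(0)=p_0$ for which \eqref{eq:form} vanishes for all $(g,\gamma)\in D^{1,2}\times\mc H^a_0$.

For the 1D model, choose $\ell$ with $C_\ell^{-1}\epsilon^2\le\ell\le C_\ell\epsilon^2$ and put $\lambda=1-\ell$. With $\X^*$ the mirror image of $\X$ in $\{z=0\}$, let
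\[
\mc S_N[f](\bx)=\frac1{4\pi}\int_0^1\bigg(\frac1{\abs{\bx-\X(\lambda t)}}+\frac1{\abs{\bx-\X^*(\lambda t)}}\bigg)f(t)\,dt\,.
\]
The 1D model is
\begin{equation}\label{eq:1D}
q\SB=\mc S_N[f]\,,\qquad f=\eta(a^4p\SB_s)_s=\omega a\int_0^{2\pi}\big(p\SB-q\SB|_{\Gamma_\epsilon}\big)\,d\theta\,,\qquad p\SB(0)=p_0\,,
\end{equation}
and solutions are sought with $p\SB\in\mc H^a$ and $a^{-1/2}f\in L^2(0,1)$.

\subsection{Main results}
Throughout, $\epsilon$ is sufficiently small and
\[
L=\abs{\log\epsilon}\,,\qquad y(s)=\omega L\,a(s)\,.
\]
Positive constants $c,C$ depend only on $\X,C_a,\delta,C_\ell,\eta,\omega$, and $\simeq$ means comparable up to such constants. Terms $o(1)$ tend to zero with $\epsilon$, uniformly in $a$ and $\ell$.

Our first result removes the factor $\epsilon^{-1/2}$ from the $L^\infty$ bounds for $p\SB$, $ap\SB_s$ and $f/a$ in \cite[Theorem 1.2]{OS1}.

\begin{theorem}[Uniform estimates for the 1D model]\label{thm:1D}
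Problem \eqref{eq:1D} has a unique solution, and
\begin{align*}
\norm{p\SB-p_0}_{L^\infty}&\le C\frac{\log L}{L}\abs{p_0}\,,&\norm{a\,p\SB_s}_{L^\infty}+\norm{a^{-1}f}_{L^\infty}&\le C\abs{p_0}\,,\\
\norm{Lf-2\pi p_0}_{L^2}&\le CL^{-3/4}\abs{p_0}\,,&\norm{a^{1/2}f_s}_{L^2}&\le CL^{-1/2}\abs{p_0}\,.
\end{align*}
\end{theorem}

This is proved in section \ref{sec:1D}. Now write $\wh q=q\SB-q$, $\wh p=p\SB-p$, and
\[
\mc E_\epsilon=\norm{\wh q}_{D^{1,2}(\Omega_\epsilon)}+\epsilon^{-1/2}\norm{\wh p-\wh q}_{L^2(\Gamma_\epsilon)}+\norm{\wh p}_{\mc H^a}\,.
\]
The bound of \cite[Theorem 1.3]{OS1} is $\mc E_\epsilon\le C\epsilon^{1/2}L\abs{p_0}$. Our main result is the following.

\begin{theorem}[Optimal 3D-1D to 1D error estimate]\label{thm:main}
We have
\begin{equation}\label{eq:main}
\mc E_\epsilon\le C\epsilon\abs{p_0}\,.
\end{equation}
Moreover, with $\Lambda=(\omega a-1)/(\omega a+1)$,
\begin{equation}\label{eq:constants}
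\begin{aligned}
\norm{\wh q}_{D^{1,2}(\Omega_\epsilon)}^2&=\epsilon^2p_0^2\bigg(\frac\pi4\int_0^1\kappa^2a^2\Lambda^2\,ds+o(1)\bigg)\,,\\
\epsilon^{-1}\norm{\wh p-\wh q}_{L^2(\Gamma_\epsilon)}^2&=\epsilon^2p_0^2\bigg(\frac\pi4\int_0^1\kappa^2a^3\Lambda^2\,ds+o(1)\bigg)\,.
\end{aligned}
\end{equation}
\end{theorem}

The third term of $\mc E_\epsilon$ is much smaller than $\epsilon$, and its leading part does not depend on the centerline.

\begin{theorem}[Error in the interior pressure]\label{thm:interior}
We have
\begin{equation}\label{eq:profile}
\bigg\|a^2\wh p_s-\frac{\pi\omega^2}{6\eta}\,\epsilon^2L^2p_0\,\frac{3-y}{(1+y)^3}\bigg\|_{L^2(0,1)}\le C\epsilon^2L^{3/4}\abs{p_0}\,.
\end{equation}
Consequently $\norm{\wh p}_{\mc H^a}\simeq\epsilon^2L\abs{p_0}$, and
\begin{equation}\label{eq:120}
\norm{a^2\wh p_s}_{L^2(0,1)}=\bigg(\frac{\pi\omega}{\sqrt{120}\,\eta}+O(L^{-1/4})\bigg)\epsilon^2L\abs{p_0}\,.
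\end{equation}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:interior} are proved in section \ref{sec:error}, using the residual expansion of section \ref{sec:residual}. The integrals in \eqref{eq:constants} vanish exactly when $\kappa(\omega a-1)\equiv0$. We treat this case in section \ref{sec:degenerate}.

\begin{theorem}[Critical and straight vessels]\label{thm:degenerate}
\begin{enumerate}
\item[(i)] If $\kappa\not\equiv0$ and $\omega a=1$ wherever $\kappa\neq0$, then $\mc E_\epsilon\simeq\epsilon L^{-1}\abs{p_0}$.
\item[(ii)] If $\kappa\equiv0$, then $\mc E_\epsilon\le C\epsilon^{3/2}L^{-1}\abs{p_0}$. A lower bound of the same order holds provided
\begin{equation}\label{eq:Theta}
\Theta=\big[\eta a^2a'(1+\omega a)\big]_{s=0}-2\pi\omega
\end{equation}
stays bounded away from zero. In particular it holds if $a'(0)\le0$, as for $a=\sqrt{1-s^2}$.
\end{enumerate}
\end{theorem}

For a radius function independent of $\epsilon$, these theorems give the exact order of $\mc E_\epsilon$ for all vessels and parameters except straight vessels with $\Theta=0$. For those we do not determine the exact order.

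\subsection{Relation to slender body theory}
The scheme of estimating a boundary residual and inserting it in an energy identity comes from Mori, Ohm and Spirn \cite{MOS1,MOS2} and from \cite{OS1}. Our commutator estimate is a weighted relative of \cite[Lemmas 3.2 and 3.3]{OS1}. The gain has two sources. We estimate the residual by maximal functions, so that weighted $L^2$ bounds on $f_s$ suffice. We also treat the integral operator as a leading term of the 1D equation, close to multiplication by $L/2\pi$, which shows that $f$ has size $1/L$. Theorem \ref{thm:interior} uses the Aubin--Nitsche duality argument \cite{Nitsche}.

The mechanisms behind the constants are known from formal asymptotics. A curved line source creates a transverse field proportional to $\kappa Lf$. The resulting first angular mode is computed by matched expansions in \cite{KMM}, and for Robin conditions in \cite{MKMK}; see also \cite{GKLW} for the leading order Robin problem. The factor $\Lambda$ is the response of a disc with a resistive boundary to a uniform field, and its zero is the critical radius familiar from composites with imperfect interfaces \cite{LV}. The profile \eqref{eq:profile} arises from the classical source term of a slender body in an axial field \cite{HK}.

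\begin{remark}
Well-posedness of the 1D model is obtained in \cite{OS1} from a near-positivity lemma. Its proof infers that a kernel is positive definite from a pointwise bound by the diagonal values. Such a bound controls only $2\times2$ minors, so we do not use that lemma or the estimates built on it. Lemma \ref{lem:pos} below proves a stronger version by a different argument.
\end{remark}

\section{Preliminary expressions and estimates}\label{sec:prelim}
By linearity we take $p_0=1$. We extend $a$ and $f$ evenly to $I=(-1,1)$ and extend $\X$ by reflection to a curve $\Y$ on $\ov I$. This curve is $C^2$, and $\abs{\Y(s)-\Y(t)}\ge c_\Gamma\abs{s-t}$ by \eqref{eq:cGamma}. Integrals in $t$ are over $I$ unless stated otherwise. Set
\[
\rho=\epsilon a\,,\quad w=1-s^2\,,\quad V=w\,\p_s\,,\quad d=\epsilon(a+\epsilon)\,,\quad \sigma=s-\lambda t\,,\quad D(s,t)=\abs{s-t}+d(s)\,,
\]
where functions without an argument are evaluated at $s$. By \eqref{eq:radius}, for $s\ne0$,
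\begin{equation}\label{eq:afacts}
a^2\simeq w\,,\qquad\abs{\rho\rho'}\le C\epsilon^2\,,\qquad\abs{Va}+\abs{V^2a}\le Ca\,.
\end{equation}
On $(1-\delta,1)$ the function $a-\sqrt w$ is $O(\epsilon^2w^{1/2})$ and its second derivative is $O(w^{-3/2})$. Taylor's formula with step $\epsilon w$ shows that its first derivative is $O(\epsilon w^{-1/2})$. Hence
\begin{equation}\label{eq:tip}
aa'=-1+O(a^2+\epsilon)\quad\text{on }(0,1)\,,
\end{equation}
the statement being trivial on $(0,1-\delta]$.

Let $(\be_{\rm t},\be_1,\be_2)$ be a Bishop frame \cite{Bishop} along $\Y$. Write $\Y''=\kappa_1\be_1+\kappa_2\be_2$, $\be_r=\cos\theta\,\be_1+\sin\theta\,\be_2$ and $\wh\kappa=\Y''\cdot\be_r$. For a fixed small $r_0$, the formula $\bx=\Y(s)+r\be_r$ defines orthogonal coordinates for $r\le r_0$, with volume element $r(1-r\wh\kappa)\,dr\,d\theta\,ds$. On the surface $r=\rho(s)$ we have
\begin{equation}\label{eq:normal}
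-\bm n\,\mc J_\epsilon=\rho(1-\rho\wh\kappa)\be_r-\rho\rho'\be_{\rm t}\,,\qquad\text{so}\qquad
\frac{\mc J_\epsilon}\epsilon=a(1-\rho\wh\kappa)+j\,,\quad0\le j\le\frac{C\epsilon^2}{a+\epsilon}\,.
\end{equation}
For a function $g$ on this surface, $\ov g(s)$ is its mean in $\theta$ and $\wt g=g-\ov g$. The symbol $\iint$ stands for $\int_0^1\int_0^{2\pi}\cdot\;d\theta\,ds$.

Decompose $\Y(s)-\Y(\lambda t)=\zeta\be_{\rm t}(s)-\bb$ with $\bb\perp\be_{\rm t}(s)$, and let
\[
H=\abs{\Y(s)-\Y(\lambda t)}^2-\sigma^2=-\frac12\int_{\lambda t}^s\int_{\lambda t}^s\abs{\be_{\rm t}(\tau)-\be_{\rm t}(\tau')}^2\,d\tau\,d\tau'\,.
\]
Since the curvature is bounded, we have, with $\p$ denoting either $\p_s$ or $\p_t$,
\begin{equation}\label{eq:curve}
\abs{\zeta-\sigma}\le C\abs\sigma^3,\quad\abs\bb\le C\sigma^2,\quad\abs{\p\bb}\le C\abs\sigma,\quad\abs H\le C\sigma^4,\quad\abs{\p H}\le C\abs\sigma^3 .
\end{equation}
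The vector from $\Y(\lambda t)$ to a point of the surface is $\bR=\zeta\be_{\rm t}-\bb+\rho\be_r$, and
\[
\abs\bR^2=M^2-2\rho\,\bb\cdot\be_r\,,\qquad M^2:=M_0^2+H\,,\qquad M_0^2:=\sigma^2+\rho^2\,.
\]
If $1-\abs s\ge\ell/2$ then $\rho\ge c\epsilon^2$, and otherwise $\abs\sigma\ge\ell/2$. Thus $M_0\ge c\epsilon^2$. Also $\abs{\sigma-(s-t)}\le\ell$ and $\abs{d(s)-d(t)}\le C\epsilon\abs{s-t}^{1/2}\le C(\epsilon^2+\abs{s-t})$. It follows that
\begin{equation}\label{eq:D}
\abs\bR\simeq M\simeq M_0\simeq D(s,t)\simeq D(t,s)\,,\qquad\abs{M_0-D}\le Cd\,,\qquad\abs{\p(M_0^2)}+\abs{\p(M^2)}\le CD\,.
\end{equation}

\subsection{Integral lemmas}
For functions on $I$ we use the norms
\[
\norm f_\beta=\norm{a^\beta f}_{L^2(I)}\,,\qquad\norm f_{1,\beta}=\norm f_\beta+\norm{Vf}_\beta\,,
\]
and call the corresponding spaces $L^2_\beta$ and $H^1_\beta$. Elements of $H^1_\beta$ are locally absolutely continuous on $I$. The norms decrease as $\beta$ increases, $L^2_\beta\subset L^1$ for $\beta<1$, and $\norm{au}_{1,\beta-1}\simeq\norm u_{1,\beta}$ by \eqref{eq:afacts}.

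Call $t$ \emph{near} $s$ if $\abs{t-s}\le w(s)/4$. In that case $t\in I$ and $w(t)\simeq w(s)$. For all other $t\in I$ we have $\abs{t-s}\ge c(w(s)+w(t))$. Let $\mc Mf$ be the Hardy--Littlewood maximal function of $f$ extended by zero, and define
\begin{align*}
\mc Tf(s)&=\int\frac{\abs{f(t)}\,dt}{w(s)+w(t)}\,,\\
\mc Df(s)&=\sup_{t\text{ near }s}\frac{\abs{f(t)-f(s)}}{\abs{t-s}}+\frac{\abs{f(s)}}{w(s)}+\int\frac{\abs{f(t)}\,dt}{(w(s)+w(t))^2}\,.
\end{align*}
Both $\mc Mf$ and $\mc Df$ are at least $c\norm f_{L^1}$. For even $f$, let $Gf$ be the even function with
\[
Gf(s)=\frac1\eta\int_0^s\frac1{a^4(\tau)}\int_\tau^1f(t)\,dt\,d\tau\,,\qquad0\le s<1\,.
\]

\begin{lemma}[Weighted bounds]\label{lem:weights}
For $\abs\beta<1$, the operators $\mc T$ and $\mc M$ are bounded on $L^2_\beta$, and
\begin{equation}\label{eq:hardy}
\norm\gamma_\beta\le C\norm{V\gamma}_\beta\quad\text{if }\gamma(0)=0\,,\qquad\norm{Gf}_{1,\beta}\le C\norm f_\beta\,.
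\end{equation}
For $-3<\beta<1$, we have $\norm{\mc Df}_{\beta+2}\le C\norm f_{1,\beta}$. The constants may depend on $\beta$.
\end{lemma}

\begin{proof}
A nonnegative kernel $\phi(x,x')$, homogeneous of degree $-1$, is bounded on $L^2(0,\infty)$ if $\int_0^\infty\phi(1,x')(x')^{-1/2}dx'<\infty$ \cite[Theorem 319]{HLP}. Take $x=1-\abs s$ and $x'=1-\abs t$. The kernels $(x/x')^{\beta/2}/(x+x')$ and $x(x/x')^{\beta/2}/(x+x')^2$ then give the bounds for $\mc T$ and for the last term of $\mc D$. The first term of $\mc Df$ is at most $Ca^{-\beta-2}\mc M(a^{\beta+2}f')$, and $\mc Mf\le Ca^{-\beta}\mc M(a^\beta f)+C\mc Tf$. The unweighted maximal theorem handles both. Finally $\abs\gamma\le2\mc T(V\gamma)$ and $\abs{VGf}\le C\mc Tf$.
\end{proof}

\begin{lemma}[Nearly singular integrals]\label{lem:int}
For each $s\in I$,
\begin{align*}
\int\frac{\abs{f(t)}}D\,dt&\le CL\,\mc Mf\,,&\int\Big(1+\frac d{D^2}\Big)\abs{f(t)}\,dt&\le C\mc Mf\,,\\
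\int\frac{\abs{f(t)-f(s)}}{D^2}\,dt&\le C\log\Big(2+\frac a\epsilon\Big)\mc Df\,,&\int\frac{\abs{f(t)-f(s)}}{D^3}\,dt&\le\frac Cd\,\mc Df\,.
\end{align*}
\end{lemma}

\begin{proof}
The kernels in the first line decrease in $\abs{t-s}$, and their integrals over $\abs{t-s}\le2$ are $O(L)$ and $O(1)$. In the second line, near $t$ contribute at most $2\log(1+w/d)\mc Df$ and $2d^{-1}\mc Df$, and $w/d\le Ca/\epsilon$. The other $t$ contribute at most $C\mc Df$ and $Cd^{-1}\mc Df$.
\end{proof}

Let $\norm{\cdot}_{\mc B}$ be the norm defined by $\mc B$ on $D^{1,2}\times\mc H^a_0$. By \eqref{eq:hardy}, it controls $\norm\gamma_{L^2}$, and $\mc E_\epsilon\simeq\norm{(\wh q,\wh p)}_{\mc B}$. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}[Trace bounds]\label{lem:trace}
Let $U=\{r_0/2<r<r_0,\ 0<s<1\}$. If $\norm{(g,\gamma)}_{\mc B}\le1$, then
\[
\iint\wt g^{\,2}+\int_0^1a\,\ov g^2+\int_Ug^2\le C\,,\qquad\int_0^1\ov g^2\le CL\,.
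\]
\end{lemma}

\section{Estimates for the 1D integrodifferential equation}\label{sec:1D}

\subsection{Kernel lemmas}
Define
\[
K(s,t)=\frac1{8\pi^2}\int_0^{2\pi}\frac{d\theta}{\abs\bR}\,,\qquad K^0(s,t)=\frac1{4\pi M_0}\,,\qquad W(s,t)=\frac\sigma{2M_0}-\frac12\sgn(s-t)\,.
\]
The same letters denote the associated integral operators on $I$. The operator $K$ preserves parity, and $Kf=\ov{\mc S_N[f]}$ for even $f$. The operator $W$ will measure the defect in the flux through the vessel wall. We state three lemmas and then prove them in turn.

\begin{lemma}[Structure of the kernel]\label{lem:K}
We have
\begin{equation}\label{eq:Ksplit}
\Big|K-\frac1{4\pi M}\Big|\le\frac{C\rho^2}D\,,\qquad\abs{K-K^0}+\abs{\p(K-K^0)}\le C\,.
\end{equation}
In particular $K\le C/D$ and $\abs{\p_sK}\le C/D^2$, so for fixed $\epsilon$ the function $Kf$ is Lipschitz whenever $f\in L^1$. Moreover $\abs{K1-L/2\pi}\le C$ and $\abs{(K1)'}\le C/w$.
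\end{lemma}

\begin{lemma}[Near-positivity]\label{lem:pos}
For $f\in L^2_{-1/2}$, we have $\int_If\,Kf\ge-C\epsilon\norm f_{-1/2}^2$.
\end{lemma}

\begin{lemma}[Action on differentiable densities]\label{lem:diff}
For $f\in L^1$, we have $\abs{Wf}\le Cd\,\mc Mf$. If $f\in H^1_\beta$ for some $\beta<1$, then, with $\mc Cf=VKf-KVf$,
\begin{align}
\abs{(Kf)'}&\le CL\,\mc Df\,,\label{eq:Kprime}\\
\abs{\mc Cf}&\le C\mc Mf\,,\label{eq:comm}\\
\norm{Kf-\tfrac L{2\pi}f}_{-1/2}&\le C\norm f_{1,-3/4}\,,\label{eq:local}\\
\abs{Wf-\pi\rho^2(Kf)'}&\le C\rho^2\,\mc Df\,.\label{eq:W}
\end{align}
\end{lemma}

\subsubsection{Proof of Lemma \ref{lem:K}}
We have $K=\Phi(\xi)/(4\pi M)$, where $\xi=\rho^2\abs\bb^2/M^4$ and $\Phi(\xi)$ is the mean in $\theta$ of $(1-2\sqrt\xi\cos\theta)^{-1/2}$. Odd powers of $\cos\theta$ have mean zero, so $\Phi$ is analytic near $0$, with $\Phi(0)=1$. By \eqref{eq:curve} and \eqref{eq:D}, $\xi\le C\rho^2$ and $\abs{\p\xi}\le C(\epsilon^2+\rho^2/D)\le CD$. Thus $K-1/(4\pi M)$ is $O(\rho^2/D)$ and has bounded derivatives. Next,
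\[
\abs{M^{-1}-M_0^{-1}}\le C\abs H D^{-3}\le C\,,\qquad\abs{\p(M^{-1}-M_0^{-1})}\le C\big(\abs{\p H}D^{-3}+\abs HD^{-4}\big)\le C\,.
\]
This proves \eqref{eq:Ksplit}. Since $\abs{M_0^{-1}-D^{-1}}\le Cd/D^2$,
\begin{equation}\label{eq:2L}
\int\frac{dt}{M_0}=\log\frac{(1-s+d)(1+s+d)}{d^2}+O(1)=2L+O(1)\,,
\end{equation}
because the numerator is comparable to $(a+\epsilon)^2=d^2/\epsilon^2$. Finally $\p_sK^0=-\lambda^{-1}\p_tK^0-\rho\rho'/(4\pi M_0^3)$. Its integral in $t$ is bounded by $C/(1-\abs s)+C\epsilon^2/d^2\le C/w$. \hfill\qedsymbol

\subsubsection{Proof of Lemma \ref{lem:pos}}
Let $M_+^2=\abs{\Y(s)-\Y(t)}^2+\frac12\rho(s)^2+\frac12\rho(t)^2+\epsilon^4$. We use the Gaussian representation, as in Schoenberg's theory \cite{Schoenberg}:
\[
\frac1{M_+}=\int_0^\infty e^{-\tau\rho(s)^2/2}\,e^{-\tau\abs{\Y(s)-\Y(t)}^2}\,e^{-\tau\rho(t)^2/2}\,\frac{e^{-\tau\epsilon^4}}{\sqrt{\pi\tau}}\,d\tau\,.
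\]
A Gaussian has positive Fourier transform, so the kernel $1/M_+$ is positive semidefinite. We have $M_+\simeq D$ and $\abs{M_+^2-M^2}\le C\epsilon^2D$, since $\abs{\Y(t)-\Y(\lambda t)}\le\ell$ and $\rho^2$ has Lipschitz constant $O(\epsilon^2)$. With \eqref{eq:Ksplit} this gives $\abs{K-1/(4\pi M_+)}\le C\epsilon^2/D^2$. Using $2\abs{f(s)f(t)}\le f(s)^2+f(t)^2$ and $D(s,t)\simeq D(t,s)$, we obtain
\[
\int_If\,Kf\ge-C\epsilon^2\int_I\frac{f^2}d\ge-C\epsilon\norm f_{-1/2}^2\,.
\]
This proves the lemma. \hfill\qedsymbol

\subsubsection{Proof of Lemma \ref{lem:diff}}
The identity $(Kf)'=\int\p_sK\,(f(t)-f(s))\,dt+f\,(K1)'$ and Lemmas \ref{lem:int} and \ref{lem:K} give \eqref{eq:Kprime}. Subtracting $f(s)$ in the same way, and separating near $t$ from the others, we find
\[
\abs{Kf-\tfrac L{2\pi}f}\le C\big(w\,\mc Df+\mc Tf+\abs f\log(2/w)\big)\,.
\]
Lemma \ref{lem:weights} then gives \eqref{eq:local}.

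For \eqref{eq:comm}, note that $f$ and $(wf)'$ are integrable, so $wf\to0$ at $\pm1$. Let $\mathbb V=w(s)\p_s+w(t)\p_t$. Integration by parts shows that $\mc C$ has kernel $(\mathbb V-2t)K$. Since $\mathbb V\sigma=-(s+t)\sigma+\ell(1+st)$,
\begin{equation}\label{eq:Ckernel}
(\mathbb V-2t)K^0=-\frac{(t-s)\sigma^2+\ell(1+st)\sigma+\rho V\rho+2t\rho^2}{4\pi M_0^3}=O\Big(1+\frac d{D^2}\Big)\,.
\end{equation}
The kernel $(\mathbb V-2t)(K-K^0)$ is bounded, so Lemma \ref{lem:int} applies.

We turn to $W$. The kernel $k_1=\frac12(\sgn\sigma-\sgn(s-t))$ vanishes unless $t$ lies between $s$ and $s/\lambda$, where $D\le Cd$. Also $\abs{\sigma/M_0-\sgn\sigma}\le\rho^2/M_0^2$. Hence $\abs W\le Cd^2/D^2$, which gives $\abs{Wf}\le Cd\,\mc Mf$. By \eqref{eq:Ksplit},
\[
W-\pi\rho^2\p_sK=k_0+k_1+\frac{\rho^3\rho'}{4M_0^3}+O(\rho^2)\,,\qquad k_0=\frac12\Big(\frac\sigma{M_0}-\sgn\sigma\Big)+\frac{\rho^2\sigma}{4M_0^3}\,.
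\]
We show that each term contributes $O(\rho^2\mc Df)$. This is clear for the last one. By Lemma \ref{lem:int}, the third contributes at most $C\rho^2\epsilon^2(d^{-1}\mc Df+d^{-2}\abs f)\le C\rho^2\mc Df$.

Consider $k_1$. If $w\ge8\ell$, its support has length at most $2\ell$ and consists of near points, where $\abs{f(t)}\le Cw\,\mc Df$. If $w<8\ell$, then $w(t)\le w(s)$ on its support, so the contribution is at most $4w^2\mc Df$. Both cases give $C\ell w\,\mc Df\le C\rho^2\mc Df$.

Finally, $k_0$ is odd in $\sigma$. With $x=\abs\sigma/M_0$ we have $\abs{k_0}=\frac14(1-x)^2(2+x)\le\rho^4/M_0^4$. Thus $\int\abs{k_0}\abs{f(t)-f(s)}\,dt\le C\rho^2\mc Df$. By oddness, only $\abs\sigma\ge\sigma_0:=\abs{\lambda-\abs s}$ contributes to $\int k_0\,dt$. Since $\sigma_0+\rho\ge cw$ by \eqref{eq:D},
\[
\Big|\int k_0\,dt\Big|\le\frac{C\rho^4}{(\sigma_0+\rho)^3}\le\frac{C\rho^2}w\,.
\]
Multiplying by $\abs{f(s)}$ completes the proof of \eqref{eq:W}. \hfill\qedsymbol

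\subsection{The equation with general data}
Set $\mu=2\pi\omega$ and $Au=u+\mu K[au]$.

\begin{lemma}[Weighted resolvent bounds]\label{lem:res}
Let $-1<\beta\le\frac12$. Then $\norm u_\beta\le C\norm{Au}_\beta$ for $u\in L^2_\beta$, and $\norm{Vu}_\beta\le C(\norm{VAu}_\beta+\norm u_\beta)$ for $u\in H^1_\beta$.
\end{lemma}

\begin{proof}
For $\beta=\frac12$, the first bound follows by pairing $Au$ with $au$ and using Lemma \ref{lem:pos}. For $\beta<\frac12$, let $\phi=w^{\beta/2-1/4}$. Considering near $t$ and other $t$ separately gives
\[
\frac{\abs{\phi(s)-\phi(t)}}{\abs{s-t}}\le C\,\frac{\phi(s)+\phi(t)}{w(s)+w(t)}\,,\qquad\text{so}\qquad\abs{A(\phi u)-\phi Au}\le C\big(\phi\,\mc T(au)+\mc T(\phi au)\big)\,.
\]
The case $\beta=\frac12$ applied to $\phi u$, together with Lemma \ref{lem:weights}, yields $\norm u_\beta\le C\norm{Au}_\beta+C\norm u_{\beta+1}$. If $\beta\ge-\frac12$, the last term is at most $C\norm u_{1/2}\le C\norm{Au}_\beta$. If $\beta<-\frac12$, it is controlled by the range just treated.

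For the second bound, let $f=\mu au$ and $v=Vf/(\mu a)=Vu+(Va/a)u$. Then
\begin{equation}\label{eq:Av}
Av=VAu+(Va/a)u-\mc Cf\,.
\end{equation}
Apply the first bound to $v$, and use \eqref{eq:afacts} and \eqref{eq:comm}.
\end{proof}

For a solution of \eqref{eq:1D}, the function $a^4p\SB_s$ has a limit at $s=1$. The limit is zero because $a^2p\SB_s\in L^2$ and $a^{-2}\notin L^2$. Hence $p\SB=1-Gf$, and \eqref{eq:1D} is equivalent to the case $\psi=1$ of
\begin{equation}\label{eq:general}
u+Kf+Gf=\psi\,,\qquad f=\mu au\,.
\end{equation}
Other data $\psi$ will be needed for the duality argument. Define
\[
u_0=\frac1{1+y}\,,\qquad q_0=\frac y{1+y}\,,\qquad f_0=\mu au_0=\frac{2\pi}Lq_0\,.
\]
From \eqref{eq:afacts} and the substitution $1-\abs s=x^2$ we get
\begin{equation}\label{eq:q0}
\abs{Vq_0}+\abs{V^2q_0}\le\frac{Cy}{(1+y)^2}\ \ (s\ne0)\,,\qquad\int_I\frac{u_0}a\le\frac{C\log L}L\,,\qquad\int_I\frac{u_0^2}a\le\frac CL\,.
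\end{equation}

\begin{lemma}[Solution estimates]\label{lem:sol}
For even $\psi\in H^1_0$, that is, $\norm\psi_{1,0}<\infty$, equation \eqref{eq:general} has a unique even solution $u\in L^2_{1/2}$, and
\begin{equation}\label{eq:gen}
\norm u_{1,0}+L\norm f_0+\norm{Kf-q_0\psi}_{-1/2}\le C\norm\psi_{1,0}\,.
\end{equation}
For $\psi=1$ we have, in addition,
\begin{equation}\label{eq:one}
\begin{aligned}
\norm u_{1,1/4}+\norm{u-u_0}_{1,-1/2}&\le CL^{-1}\,,&\norm u_{1,0}+\norm{Lf-2\pi}_0&\le CL^{-3/4}\,,\\
\norm u_{1,-1/2}&\le CL^{-1/2}\,,&\norm u_{1,-3/4}+\norm u_{L^\infty}&\le C\,.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_0^1f\,Gf=\eta^{-1}\int_0^1a^{-4}(\int_s^1f)^2\ge0$. Together with Lemma \ref{lem:pos} and \eqref{eq:hardy}, this shows that the left side of \eqref{eq:general} is a bounded coercive operator on the even functions in $L^2_{1/2}$. The Lax--Milgram lemma gives existence and uniqueness.

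Since $Kf$ is Lipschitz and $Gf\in H^1_{-1/2}$, the equation shows that $\norm u_{1,0}<\infty$. Then $f\in L^2_{-1}$, and for $\psi=1$ the equation gives $u\in H^1_\beta$ for every $\beta>-1$. Applying Lemma \ref{lem:res} to $Au=\psi-Gf$, we obtain
\begin{equation}\label{eq:deriv}
\norm u_{1,\beta}\le C\big(\norm{V\psi}_\beta+\norm u_\beta\big)
\end{equation}
for $0\le\beta\le\frac12$, and for $-1<\beta\le\frac12$ if $\psi=1$.

Because $\frac L{2\pi}f=yu$, the equation can be written as
\begin{equation}\label{eq:law}
u=u_0(\psi+\varrho)\,,\qquad\varrho=-Gf-\big(Kf-\tfrac L{2\pi}f\big)\,.
\end{equation}
By \eqref{eq:hardy}, \eqref{eq:local} and \eqref{eq:deriv}, $\norm\varrho_{-1/2}\le C\norm u_{1,1/4}\le C(\norm{V\psi}_{1/4}+\norm u_{1/4})$. Since $a^{3/4}u_0\le CL^{-3/4}$, we also have $\norm u_{1/4}\le\norm{u_0\psi}_{1/4}+CL^{-3/4}\norm\varrho_{-1/2}$. For small $\epsilon$ we can absorb the last term, so
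\begin{equation}\label{eq:absorb}
\norm\varrho_{-1/2}+\norm u_{1,1/4}\le C\big(\norm{V\psi}_{1/4}+\norm{u_0\psi}_{1/4}\big)\,.
\end{equation}
Now \eqref{eq:gen} follows from \eqref{eq:deriv}, \eqref{eq:law} and the identities $Lf=2\pi q_0(\psi+\varrho)$ and $Kf-q_0\psi=-u_0\varrho-Gf$.

Let $\psi=1$. The bounds $u_0\le y^{-1}$, $u_0\le y^{-3/4}$ and \eqref{eq:q0} give $\norm{u_0}_{1/4}\le CL^{-1}$, $\norm{u_0}_0\le CL^{-3/4}$ and $\norm{u_0}_{-1/2}\le CL^{-1/2}$. By \eqref{eq:absorb}, $\norm{u-u_0}_{-1/2}\le\norm\varrho_{-1/2}\le C/L$. Then \eqref{eq:deriv} gives the bounds on $\norm u_{1,\beta}$ for $\beta=\frac14,0,-\frac12$. The bound on $Lf-2\pi=2\pi(\varrho-u)$ follows as well.

Since $\abs{(Gf)'}\le C\mc Df$, the equation and \eqref{eq:Kprime} give
\begin{equation}\label{eq:uprime}
\norm{u'}_{1/2}+\norm{(Kf)'}_{1/2}\le CL\norm{\mc Df}_{1/2}\le CL\norm u_{1,-1/2}\le CL^{1/2}\,.
\end{equation}
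Therefore $\sup u^2\le\norm u_0^2+2\norm u_{-1/2}\norm{u'}_{1/2}\le C$. By \eqref{eq:deriv}, also $\norm u_{1,-3/4}\le C$.

It remains to estimate $V(u-u_0)$. We have $A(u-u_0)=-Gf-(K-\frac L{2\pi})f_0$, so
\[
VA(u-u_0)=-VGf-\mc Cf_0-\big(K-\tfrac L{2\pi}\big)[s^2Vf_0]-\big(K-\tfrac L{2\pi}\big)[wVf_0]\,.
\]
The factor $s^2$ removes the possible jump of $Vf_0$ at $0$. By \eqref{eq:q0}, $\norm{s^2Vf_0}_{1,-3/4}\le C/L$ and $\abs{wVf_0}\le C/L^2$. Each of the four terms is thus $O(1/L)$ in $L^2_{-1/2}$, and Lemma \ref{lem:res} finishes the proof.
\end{proof}

For $\psi=1$, the function $Lf-2\pi$ tends to zero in $L^2$ and is bounded in $H^1$ on compact subintervals of $I$. Hence
\begin{equation}\label{eq:unif}
Lf\to2\pi\quad\text{uniformly on compact subsets of }I\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1D}}
Lemma \ref{lem:sol} gives well-posedness and the three bounds on $f$. From $\abs f\le Ca$ we get $\abs{p\SB_s}\le Ca^{-4}\int_s^1a\le C/a$. By Fubini's theorem, \eqref{eq:q0} and \eqref{eq:one},
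\[
\norm{p\SB-1}_{L^\infty}\le C\int_0^1\frac{\abs u}a\le C\int_0^1\frac{u_0}a+C\norm{u-u_0}_{-1/2}\le\frac{C\log L}L\,.
\]
This completes the proof. \hfill\qedsymbol

\section{Residual error for the 1D approximation}\label{sec:residual}
Let $u,f$ solve \eqref{eq:general} with data $\psi$, and set $Q=\mc S_N[f]$ and $P=\psi-Gf$. Then $\ov Q=Kf$ and $P-\ov Q=u$. Define on the vessel surface
\[
N=\frac{\p Q}{\p\bm n}\mc J_\epsilon\,,\qquad F=\frac\omega\epsilon(P-Q)\mc J_\epsilon\,.
\]
The function $Q$ is harmonic and smooth on $\ov{\Omega_\epsilon}$, has no flux through $\{z=0\}$, and satisfies $\nabla Q=O(\abs\bx^{-2})$. Hence $\int_{\Omega_\epsilon}\nabla Q\cdot\nabla g=\iint Ng$ for $g\in D^{1,2}$. Also $\eta\int_0^1a^4(Gf)'\gamma'=\int_0^1f\gamma$ for $\gamma\in\mc H^a_0$. It follows that
\begin{equation}\label{eq:identity}
\begin{aligned}
\mc B\big((Q,P),(g,\gamma)\big)&=\eta\int_0^1a^4\psi'\gamma'+\mc R_\psi(g,\gamma)\,,\\
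\mc R_\psi(g,\gamma)&=\int_0^1R_0\,\ov g+\iint R_1\wt g+\int_0^1R_2(\gamma-\ov g)\,,
\end{aligned}
\end{equation}
where $R_0=2\pi\ov N-f$, $R_1=\wt N-\wt F$ and $R_2=2\pi\ov F-f$. To describe these terms, let
\[
k(s,t)=\frac{\rho^2-\rho\rho'\sigma}{2M_0^3}\,,\qquad\bB[f]=\frac1{4\pi}\int\frac\bb{M^3}f(t)\,dt\,,\qquad I_\epsilon=\{\abs s\le1-2\ell\}\,.
\]
Note that $\abs k\le Cd/D^2$ and $\abs{\bB[f]}\le CL\,\mc Mf$.

\begin{lemma}[Expansion of the residual]\label{lem:residual}
We have $\abs{\wt Q}\le C\epsilon L\,\mc Mf$ and
\begin{align}
R_0&=\int kf\,dt-f+O(\epsilon\,\mc Mf)\,,\label{eq:R0}\\
R_1&=(\omega a-1)\rho\,\bB[f]\cdot\be_r+O\Big(\epsilon\,\mc Mf+\frac{\epsilon^2\abs u}{a+\epsilon}\Big)\,,\label{eq:R1}\\
R_2&=O\Big(\epsilon^2L\,\mc Mf+\frac{\epsilon^2\abs u}{a+\epsilon}\Big)\,.\label{eq:R2}
\end{align}
For a straight vessel, $R_1=0$ and \eqref{eq:R0} has no remainder. In all cases $\norm{R_0}_0\le C\epsilon\norm u_{1,0}$, and $R_0=\Psi'$, where
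\begin{equation}\label{eq:Psi}
\Psi(0)=\Psi(1)=0\,,\qquad\abs{\Psi-\pi\rho^2(Kf)'}\le C\rho^2\,\mc Df\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Pointwise expansions.} By \eqref{eq:normal},
\begin{equation}\label{eq:N}
N=\frac1{4\pi}\int\frac{\rho(1-\rho\wh\kappa)(\rho-\bb\cdot\be_r)-\rho\rho'\zeta}{\abs\bR^3}f(t)\,dt\,.
\end{equation}
The numerator is $O(dD)$ and equals $\rho^2-\rho\rho'\sigma-\rho\,\bb\cdot\be_r+O(\epsilon dD)$. Moreover $\abs\bR^{-3}=M^{-3}(1+O(\epsilon))$ and $M^{-3}=M_0^{-3}+O(1/D)$. We also have $\abs\bR^{-1}=M^{-1}+\rho\,\bb\cdot\be_rM^{-3}+O(\rho^2/D)$. Lemma \ref{lem:int} therefore gives
\[
N=\frac1{2\pi}\int kf\,dt-\rho\,\bB[f]\cdot\be_r+O(\epsilon\,\mc Mf)\,,\qquad\wt Q=\rho\,\bB[f]\cdot\be_r+O(\epsilon\,\mc Mf)\,.
\]
Since $P-Q=u-\wt Q$, formula \eqref{eq:normal} gives
\[
F=\frac f{2\pi}-\omega a\wt Q-\frac f{2\pi}\rho\wh\kappa+O\Big(\epsilon^2L\,\mc Mf+\frac{\epsilon^2\abs u}{a+\epsilon}\Big)\,.
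\]
The second and third terms have mean zero in $\theta$, and \eqref{eq:R0}--\eqref{eq:R2} follow. For a straight vessel, $\bb$, $\wh\kappa$ and $\zeta-\sigma$ vanish, so $2\pi N=\int kf\,dt$ and nothing depends on $\theta$.

\emph{The $L^2$ bound.} As a function of $\sigma\in\R$, $k$ has integral $1$. If $s\in I_\epsilon$, the values of $\sigma$ not attained for $t\in I$ satisfy $\abs\sigma\ge w/4$. Since $\abs k\le C(\rho^2/M_0^3+\epsilon^2/M_0^2)$, we get $\int k\,dt=1+O(\epsilon^2/w)$. On $I_\epsilon$ we have $a\ge c\epsilon$, so Lemma \ref{lem:int} yields
\[
\Big|\int kf\,dt-f\Big|\le C\Big(\frac{\rho^2}d+\epsilon^2\log\Big(2+\frac a\epsilon\Big)\Big)\mc Df\le C\epsilon a\,\mc Df\,.
\]
By Lemma \ref{lem:weights}, $\norm{\mc Df}_1\le C\norm u_{1,0}$. The set $I\setminus I_\epsilon$ has measure $O(\epsilon^2)$. There $\abs f\le C\epsilon\abs u$ and $D\ge c(\epsilon^2+w(t))$, so
\begin{equation}\label{eq:verytip}
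\Big|\int kf\,dt\Big|\le C\int\frac{\epsilon^2w(t)^{1/2}\abs{u(t)}}{(\epsilon^2+w(t))^2}\,dt\le C\min\big\{\norm u_0\,,\ \epsilon\norm u_{L^\infty}\big\}\,.
\end{equation}
Together these give $\norm{R_0}_0\le C\epsilon\norm u_{1,0}$.

\emph{The primitive.} Work on the vessel doubled by reflection, and set $\Psi(s)=\int_{-1}^sR_0$. By Gauss's law $\Psi(1)=0$, and since $R_0$ is even, $\Psi(0)=0$.

Consider a unit source at $\Y(\lambda t)$ with $\sigma\ne0$. Its flux through the lateral surface between $-1$ and $s$ is $\bm1_{\{\sigma>0\}}$ minus its flux through the cross section at $s$. The latter flux is
\[
\frac1{4\pi}\int_0^\rho\int_0^{2\pi}\frac{\zeta\,r\,d\theta\,dr}{(\sigma^2+r^2+H-2r\,\bb\cdot\be_r)^{3/2}}\,.
\]
Expand in $r\,\bb\cdot\be_r$. The linear term has mean zero, so by \eqref{eq:curve} this flux equals
\[
\frac12\int_0^\rho\frac{\sigma\,(1+O(\sigma^2))}{(\sigma^2+r^2)^{3/2}}\,r\,dr=\frac12\Big(\sgn\sigma-\frac\sigma{M_0}\Big)+O(\rho^2)\,.
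\]
Integrating against $f(t)$ and subtracting $\int_{-1}^sf$ gives $\Psi=Wf+O(\rho^2\norm f_{L^1})$. Now apply \eqref{eq:W}.
\end{proof}

Lemmas \ref{lem:trace} and \ref{lem:residual} imply that, for $\norm{(g,\gamma)}_{\mc B}\le1$,
\begin{equation}\label{eq:leading}
\mc R_\psi(g,\gamma)=\iint(\omega a-1)\rho\,\bB[f]\cdot\be_r\,\wt g+O\big(\epsilon L^{1/2}\norm u_{1,0}\big)\,,\qquad\norm{\bB[f]}_0\le CL\norm f_0\,.
\end{equation}
For $\psi=1$, the bounds \eqref{eq:one} and $\norm{(a+\epsilon)^{-1}}_0\le CL^{1/2}$ also give
\begin{equation}\label{eq:R12}
\Big(\iint R_1^2\Big)^{1/2}\le C\epsilon\,,\qquad\norm{R_2}_0+\Big\|\frac{\epsilon^2u}{a+\epsilon}\Big\|_0\le C\epsilon^2L^{1/2}\,.
\end{equation}

\section{Error estimates: 3D-1D to 1D}\label{sec:error}
From now on $u,f,R_i,\Psi$ correspond to $\psi=1$, and $\mc R=\mc R_1$. The error $e=(\wh q,\wh p)$ belongs to $D^{1,2}\times\mc H^a_0$. By \eqref{eq:identity},
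\begin{equation}\label{eq:erroreq}
\mc B\big(e,(g,\gamma)\big)=\mc R(g,\gamma)\,,\qquad\text{so}\qquad\mc E_\epsilon\simeq\norm e_{\mc B}=\sup_{\norm{(g,\gamma)}_{\mc B}\le1}\mc R(g,\gamma)\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:leading} and Lemma \ref{lem:sol}, $\norm e_{\mc B}\le C\epsilon(1+L^{-1/4})$. This proves \eqref{eq:main}.

To find the constants we first identify $\bB[f]$. If $\varpi$ is the modulus of continuity of $\Y''$, then $\bb=\frac12\sigma^2\Y''(s)+O(\sigma^2\varpi(\abs\sigma))$. Also $\sigma^2/M^3=1/M_0+O(1+d/D^2)$ and $\int\varpi(\abs\sigma)D^{-1}dt=o(L)$. By \eqref{eq:2L}, $\bB[1]=\frac L{4\pi}\Y''+o(L)$ uniformly in $s$. Since $\norm{\bB[f-2\pi/L]}_0\le C\norm{Lf-2\pi}_0$, we conclude that $\bB[f]\to\frac12\Y''$ in $L^2$. Thus, uniformly for $\norm{(g,\gamma)}_{\mc B}\le1$,
\begin{equation}\label{eq:Rlimit}
\mc R(g,\gamma)=\frac12\iint(\omega a-1)\rho\,\wh\kappa\,\wt g+o(\epsilon)\,.
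\end{equation}

The error is essentially a layer of dipoles. Since $\kappa_1,\kappa_2$ are only continuous, we smooth them before constructing it. Fix $\nu>0$ and $\alpha_i\in C_c^\infty(0,1)$ with $\norm{\alpha_i-\kappa_i}_{L^2}\le\nu$. Let $\chi\in C_c^\infty[0,r_0)$ equal $1$ on $[0,r_0/2]$, and set
\[
\alpha=\alpha_1\cos\theta+\alpha_2\sin\theta\,,\qquad g_\alpha=\frac12\Lambda(s)\,\chi(r)\,\frac{\rho^2}r\,\alpha(s,\theta)\,.
\]
We have $\abs{\p_sg_\alpha}+r\abs{\nabla g_\alpha}\le C_\alpha\epsilon^2/r$, which has $L^2$ norm $O_\alpha(\epsilon^2L^{1/2})$ on the support of $g_\alpha$. Up to this error we may drop the $s$-derivatives and the factor $1-r\wh\kappa$ from $\int\nabla g_\alpha\cdot\nabla g$. In each cross section, the planar Laplacian of $g_\alpha$ is $O_\alpha(\epsilon^2)$ and is supported in $r_0/2\le r\le r_0$. Green's formula in the cross sections and Lemma \ref{lem:trace} give
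\[
\int_{\Omega_\epsilon}\nabla g_\alpha\cdot\nabla g=\frac12\iint\Lambda\rho\,\alpha\,\wt g+O_\alpha(\epsilon^2L^{1/2})\,.
\]
On the support of $\alpha$ we have $\mc J_\epsilon/\epsilon=a(1+O_\alpha(\epsilon))$. Since $\alpha$ has mean zero in $\theta$,
\[
\frac\omega\epsilon\int_{\Gamma_\epsilon}g_\alpha(g-\gamma)=\frac12\iint\omega a\Lambda\rho\,\alpha\,\wt g+O_\alpha(\epsilon^2)\,.
\]
Add these identities and use $(1+\omega a)\Lambda=\omega a-1$. Comparison with \eqref{eq:Rlimit} gives $\norm{e-(g_\alpha,0)}_{\mc B}\le\epsilon(C\nu+o(1))$, with $C$ independent of $\nu$. Direct integration gives
\begin{align*}
\norm{\nabla g_\alpha}_{L^2(\Omega_\epsilon)}^2&=\frac{\pi\epsilon^2}4\int_0^1a^2\Lambda^2(\alpha_1^2+\alpha_2^2)+o(\epsilon^2)\,,\\
\epsilon^{-1}\norm{g_\alpha}_{L^2(\Gamma_\epsilon)}^2&=\frac{\pi\epsilon^2}4\int_0^1a^3\Lambda^2(\alpha_1^2+\alpha_2^2)+o(\epsilon^2)\,.
\end{align*}
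Letting $\epsilon\to0$ and then $\nu\to0$ proves \eqref{eq:constants}. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:interior}}
\emph{Duality.} Let $\psi\in\mc H^a_0$ satisfy $\norm{a^2\psi'}_{L^2(0,1)}\le1$. Its even extension has $\norm\psi_{1,0}\le C$ by \eqref{eq:hardy}. Denote the solution of \eqref{eq:general} with this data by $u^*$ and $h=\mu au^*$, and the associated pressures by $(Q^*,P^*)$. Since $P^*(0)=0$, this pair is admissible in \eqref{eq:erroreq}. By \eqref{eq:identity} and the symmetry of $\mc B$,
\[
\eta\int_0^1a^4\wh p\,'\psi'=\mc R(Q^*,P^*)-\mc R_\psi(e)=\int_0^1R_0\,Kh+\iint R_1\wt{Q^*}+\int_0^1R_2u^*-\mc R_\psi(e)\,.
\]
By \eqref{eq:gen} and Lemma \ref{lem:residual}, $\norm{u^*}_{1,0}\le C$ and $\iint(\wt{Q^*})^2\le C\epsilon^2$. Hence the second and third terms are $O(\epsilon^2L^{1/2})$ by \eqref{eq:R12}. The fourth is $O(\epsilon^2L^{1/2})$ by \eqref{eq:leading} and \eqref{eq:main}. In the first term we integrate by parts and use \eqref{eq:Psi}. Since
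\begin{equation}\label{eq:Kh}
\norm{\mc Df}_1\le C\norm u_{1,0}\le CL^{-3/4}\,,\qquad\norm{(Kh)'}_1\le CL\norm{\mc Dh}_1\le CL\,,
\end{equation}
we obtain
\begin{equation}\label{eq:dual}
\eta\int_0^1a^4\wh p\,'\psi'=-\pi\epsilon^2\int_0^1a^2(Kf)'(Kh)'+O(\epsilon^2L^{1/2})\,.
\end{equation}

\emph{Replacing $Kf$ by $q_0$.} We have $Kf-q_0=-Gf-(u-u_0)$, so $\norm{(Kf-q_0)'}_{3/2}\le C/L$ by \eqref{eq:hardy} and \eqref{eq:one}. Also $\norm{(Kf-q_0)'}_{1/2}\le CL^{1/2}$ by \eqref{eq:uprime} and \eqref{eq:q0}. The Cauchy--Schwarz inequality gives $\norm{(Kf-q_0)'}_1\le CL^{-1/4}$. By \eqref{eq:Kh}, the replacement changes the integral on the right of \eqref{eq:dual} by $O(L^{3/4})$.

\emph{Replacing $Kh$ by $q_0\psi$.} The function $\phi=Kh-q_0\psi=u_0\psi-u^*-Gh$ satisfies $\norm\phi_{-1/2}+\norm\phi_{1,0}\le C$ by \eqref{eq:gen}. From \eqref{eq:q0},
\[
\abs{a^2q_0'}\le C\min\{1,La\}\,,\qquad\abs{(a^2q_0')'}\le CLu_0^2/a\,,\qquad\norm{(a^2q_0')'}_{1/2}\le CL^{1/2}\,.
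\]
Integrate $\int_0^1a^2q_0'\phi'$ by parts. The boundary term at $0$ is bounded. The boundary term at $1$ vanishes along a sequence, since $\phi\in L^2$ and $1/a\notin L^2$. So this integral is $O(L^{1/2})$.

By Fubini's theorem,
\[
\int_0^1a^2q_0'(q_0\psi)'=\int_0^1Z\,a^2\psi'\,,\qquad Z=q_0q_0'+\frac1{a^2}\int_s^1a^2(q_0')^2\,.
\]
As $\psi$ varies, $a^2\psi'$ ranges over the unit ball of $L^2(0,1)$. Therefore
\begin{equation}\label{eq:Z}
\norm{\eta a^2\wh p\,'+\pi\epsilon^2Z}_{L^2(0,1)}\le C\epsilon^2L^{3/4}\,.
\end{equation}

\emph{The profile.} Differentiating $q_0$ gives
\[
q_0q_0'=\frac{(\omega L)^2aa'}{(1+y)^3}\,,\qquad a^2(q_0')^2=aa'\,\frac{yy'}{(1+y)^4}\,.
\]
Since $\abs{yy'}\le CL^2$, we have $\int_s^1\abs{yy'}(1+y)^{-4}\le C\min\{y(s)^2,1\}$. By \eqref{eq:tip}, replacing the factor $aa'$ by $-1$ in both formulas changes $Z$ by $O\big(L^2(a^2+\epsilon)(1+y)^{-2}\big)=O(1)$. Using $\int_0^yx(1+x)^{-4}dx=y^2(3+y)/(6(1+y)^3)$, we find
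\[
Z=(\omega L)^2\,\frac{y-3}{6(1+y)^3}+O(1)\,.
\]
With \eqref{eq:Z}, this proves \eqref{eq:profile}.

Finally, \eqref{eq:tip} says that $1=-yy'/(\omega L)^2+O(a^2+\epsilon)$. Hence
\[
\int_0^1\frac{(3-y)^2}{(1+y)^6}\,ds=\frac1{(\omega L)^2}\int_0^\infty\frac{x(3-x)^2}{(1+x)^6}\,dx+O(L^{-3})\,.
\]
The integral on the right equals $\frac9{20}-\frac6{30}+\frac1{20}=\frac3{10}$, which gives \eqref{eq:120}. The statement about $\norm{\wh p}_{\mc H^a}$ follows from \eqref{eq:hardy}. \hfill\qedsymbol

\section{Error estimates for critical and straight vessels}\label{sec:degenerate}
When the dipole term vanishes we need a finer description of $R_0$. By \eqref{eq:one}, $\abs f\le Ca$ and $\norm{f'}_{1/4}\le C$. Since $\lambda k=-\p_t\big((\sigma+\rho\rho')/2M_0\big)$ and $f(\pm1)=0$, integration by parts gives
\[
\lambda\Big(\int kf\,dt-f\Big)=W[f']+2\pi\rho\rho'K^0[f']+\ell f\,.
\]
On $I_\epsilon$ we have $a\ge c\epsilon$, so $\norm\cdot_{L^2(I_\epsilon)}\le C\epsilon^{-1/4}\norm\cdot_{1/4}$. Outside $I_\epsilon$ the left side is $O(\epsilon)$ by \eqref{eq:verytip}. Therefore
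\begin{equation}\label{eq:fine}
\Big\|\int kf\,dt-f-\lambda^{-1}\bm1_{I_\epsilon}W[f']\Big\|_0\le C\epsilon^{7/4}L\,.
\end{equation}
Lemma \ref{lem:diff} gives $\abs{Wh}\le C\rho^2L\,\mc Dh$ and $\abs{Wh}\le Cd\,\mc Mh$. Hence
\begin{equation}\label{eq:Wbounds}
\norm{\bm1_{I_\epsilon}Wh}_0\le C\epsilon^{7/4}L\norm h_{1,1/4}\,,\qquad\norm{\bm1_{I_\epsilon}Wh}_{-1/2}\le C\epsilon\norm h_{1/2}\,.
\end{equation}
By Lemma \ref{lem:trace}, a part of $R_0$ contributes to $\norm e_{\mc B}$ at most $CL^{1/2}$ times its $\norm\cdot_0$ norm, and at most $C$ times its $\norm\cdot_{-1/2}$ norm.

\subsection{Proof of Theorem \ref{thm:degenerate}(i)}
Write $f'=s^2f_0'+Vf_0+(f-f_0)'$. By \eqref{eq:q0} and \eqref{eq:one},
\[
\norm{s^2f_0'}_{1,1/4}\le C\,,\qquad\norm{Vf_0}_{1/2}+\norm{(f-f_0)'}_{1/2}+\norm{\mc Mf}_{-1/2}\le C/L\,.
\]
By \eqref{eq:R0}, \eqref{eq:fine} and \eqref{eq:Wbounds}, $R_0$ contributes $O(\epsilon/L)$ to $\norm e_{\mc B}$.

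If $\bb(s,t)\ne0$, the curvature is nonzero at some point between $\lambda t$ and $s$, and $\omega a=1$ there. Since $a^2$ is Lipschitz, $\abs{\omega a(s)-1}\le\abs{\omega^2a(s)^2-1}\le C\abs\sigma$. Thus $\abs{(\omega a-1)\bB[f]}\le C\norm f_{L^1}\le C/L$. By \eqref{eq:R1} and \eqref{eq:R12}, $R_1$ and $R_2$ also contribute $O(\epsilon/L)$. This proves the upper bound.

For the lower bound, fix a compact interval $I_0\subset(0,1)$ of positive length on which $\kappa\ne0$. There $\omega a=1$, $\rho'=0$, $u=f/2\pi$ and $\omega\mc J_\epsilon/\epsilon=1-\rho\wh\kappa$. By \eqref{eq:N},
\[
\frac{N-F}{1-\rho\wh\kappa}=\frac1{4\pi}\int\bigg(\frac{\rho^2-\rho\,\bb\cdot\be_r}{\abs\bR^3}+\frac1{\abs\bR}\bigg)f\,dt-u-Kf\,.
\]
Expand in $\rho\,\bb\cdot\be_r$ and use \eqref{eq:Ksplit}. The right side becomes
\[
\frac1{2\pi}\bigg(\int\frac{\rho^2}{2M^3}f\,dt-f\bigg)+\frac3{4\pi}\int\frac{\rho^3\,\bb\cdot\be_r}{M^5}f\,dt+O(\epsilon^2L)\,.
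\]
The kernels $\rho^2/M^3$ and $\rho^2\bb/M^5$ are $O(\epsilon^2/D^3)$, so \eqref{eq:unif} determines both integrals to leading order. The first term is $o(1/L)$ and does not depend on $\theta$. The second is $\rho\wh\kappa/(2L)+o(\epsilon/L)$, because $\bb\cdot\be_r=\frac12\sigma^2\wh\kappa+o(\sigma^2)$ as $\sigma\to0$ and $\int_\R\rho^2\sigma^2M_0^{-5}d\sigma=\frac23$. Hence
\[
R_1=\frac{\rho\wh\kappa}{2L}+o(\epsilon/L)\quad\text{on }I_0\,.
\]
Choose smooth $\alpha_1,\alpha_2$ supported in $I_0$ with $\int(\alpha_1\kappa_1+\alpha_2\kappa_2)>0$, and $\chi\in C_c^\infty[0,2)$ equal to $1$ on $[0,1]$. Then $g=\chi(r/\epsilon)(\alpha_1\cos\theta+\alpha_2\sin\theta)$ satisfies $\ov g=0$, $\norm{(g,0)}_{\mc B}\le C$ and $\mc R(g,0)\ge c\epsilon/L$. The lower bound follows from \eqref{eq:erroreq}. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:degenerate}(ii)}
Here $K=K^0$, $R_1=0$ and $R_0=\int kf\,dt-f$. The error comes from the corner that the even extension of $f$ has at the base of the vessel.

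\emph{The corner.} Let $m=f'(0+)$. By \eqref{eq:general}, $f'=(a'/a)f-\mu a\big((Gf)'+(Kf)'\big)$. Since $f$ is even, at $s=0+$ we have
\[
(Gf)'=\frac1{\eta a^4}\int_0^1f\,,\qquad(Kf)'=-\frac{a'}{2\pi a}\int\frac{\rho^2}{2M_0^3}f\,dt\,.
\]
By \eqref{eq:one} and \eqref{eq:unif}, with $\Theta$ as in \eqref{eq:Theta},
\begin{equation}\label{eq:m}
Lm=\frac{2\pi\Theta}{\eta a(0)^3}+o(1)\,.
\end{equation}
In particular $\abs m\le C/L$.

\emph{Regularity away from the corner.} For functions with a jump at $0$, we compute $\norm\cdot_{1,\beta}$ using the derivative on $I\setminus\{0\}$. Let $v=Vf/(\mu a)$. By \eqref{eq:Av}, $Av=-VGf+(Va/a)u-\mc Cf$.

The numerator in \eqref{eq:Ckernel} and its $\mathbb V$-derivative are $O(D^2)$, and $\abs{\mathbb VM_0}\le CD$. The integration by parts used for \eqref{eq:comm} therefore gives $\abs{V\mc Cf}\le CL\,\mc M(\abs f+\abs{Vf})$ for $s\ne0$. Also $\abs{V^2Gf}\le C(\abs{VGf}+\abs f)$. Since $L\norm f_{1,-3/4}+\norm u_{1,-3/4}\le C$ by \eqref{eq:one}, we obtain
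\begin{equation}\label{eq:Avbound}
\norm{Av}_{1,-3/4}\le C\,.
\end{equation}
As $Av-v$ is Lipschitz, $\norm v_{1,-3/4}$ is finite, and $s^2v\in H^1_{-3/4}$. We have
\[
A(s^2v)=s^2Av+\int K(s,t)(t^2-s^2)\,Vf(t)\,dt\,.
\]
The last kernel and its $s$-derivative are $O(1/D)$. By Lemmas \ref{lem:int} and \ref{lem:res}, $\norm{s^2v}_{1,-3/4}\le C$, that is, $\norm{s^2f'}_{1,1/4}\le C$. Now write $f'=Vf+s^2f'$. By \eqref{eq:fine}, \eqref{eq:Wbounds} and \eqref{eq:R12}, for $\norm{(g,\gamma)}_{\mc B}\le1$,
\begin{equation}\label{eq:straight}
\mc R(g,\gamma)=\frac1\lambda\int_0^{1-2\ell}W[Vf]\,\ov g\,ds+O(\epsilon^{7/4}L^{3/2})\,.
\end{equation}

\emph{Upper bound.} Let $h_\epsilon=\sgn(s)(1-\abs s/\epsilon)_+$. The function $h=Vf-mh_\epsilon$ is odd and has no jump at $0$, and
\[
A\Big[\frac h{\mu a}\Big]=\frac h{\mu a}+Kh=Av-m\Big(\frac{h_\epsilon}{\mu a}+Kh_\epsilon\Big)\,.
\]
We have $\abs{Kh_\epsilon}\le C$ and $\abs{(Kh_\epsilon)'}\le C\epsilon/(\abs s+\epsilon)^2$. By \eqref{eq:Avbound}, the right side has $\norm\cdot_{1,-1/2}$ norm at most $C\epsilon^{-1/2}/L$. Lemma \ref{lem:res} gives the same bound for $h/(\mu a)$, and subtraction gives it for $Kh$. Thus
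\begin{equation}\label{eq:h}
\norm h_{1,-1/2}+\norm{Kh}_{1,-1/2}\le C\epsilon^{-1/2}/L\,.
\end{equation}
By \eqref{eq:W} and Lemma \ref{lem:weights}, $\norm{Wh}_{-1/2}\le C\epsilon^{3/2}/L$. By \eqref{eq:Wbounds}, $\norm{m\bm1_{I_\epsilon}Wh_\epsilon}_{-1/2}\le C\epsilon^{3/2}/L$. The upper bound now follows from \eqref{eq:straight}.

\emph{Lower bound.} Suppose $\abs\Theta\ge c_0>0$, and allow constants to depend on $c_0$. By \eqref{eq:m}, $\abs m\ge c/L$. Since $h(0)=0$, \eqref{eq:h} gives
\[
\abs{Vf(t)-m}\le CL^{-1}(t/\epsilon)^{1/2}\,,\qquad0<t\le\tfrac12\,.
\]
Because $\p_s(\sigma/2M_0)=k$, we have $(W[Vf])'=\int k\,Vf\,dt-Vf$. For $0<s<\epsilon$ and $t>0$,
\[
\abs{k(s,t)-k(s,-t)}\le\frac{Cs\epsilon^2}{(t+\epsilon)^4}+\frac{C\epsilon^2}{(t+\epsilon)^2}\,.
\]
The function $Vf$ is odd and bounded in $L^1$, so these estimates give
\[
(W[Vf])'(s)=-m+O\Big(L^{-1}\big((s/\epsilon)^{1/2}+\epsilon\big)\Big)\,,\qquad0<s<\epsilon\,.
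\]
Hence there is a fixed $\tau>0$ such that $(W[Vf])'$ has one sign and modulus at least $c/L$ on $(0,\tau\epsilon)$.

Take a nonzero $\phi\in C_c^\infty(0,\tau)$ with $\phi\ge0$, and let $g=\phi'(s/\epsilon)\chi(r/\epsilon)$, with $\chi$ as in the proof of (i). Then $\norm{(g,0)}_{\mc B}\le C\epsilon^{1/2}$ and
\[
\Big|\int_0^1W[Vf]\,\ov g\,ds\Big|=\epsilon\,\Big|\int_0^1(W[Vf])'\,\phi(s/\epsilon)\,ds\Big|\ge\frac{c\epsilon^2}L\,.
\]
By \eqref{eq:erroreq} and \eqref{eq:straight}, $\mc E_\epsilon\ge c\epsilon^{3/2}/L$. \hfill\qedsymbol

\appendix
\section{Trace bounds up to the tip}\label{sec:app}
Here we prove Lemma \ref{lem:trace}. By density we may assume that $g$ is smooth up to $\Gamma_\epsilon$.

The bound on $\iint\wt g^{\,2}$ follows from the trace and Poincar\'e inequalities on the planar annuli $\rho<r<2\rho$, whose constants are scale invariant. Since $\mc J_\epsilon\ge\epsilon a/2$, we have $\int_0^1a(\gamma-\ov g)^2\le C$. Together with $\norm\gamma_{L^2}\le C$, this bounds $\int_0^1a\,\ov g^2$.

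Extend $\X$ as a unit speed $C^2$ curve to $[0,1+r_0]$, set $\rho=0$ for $s>1$, and enlarge $U$ accordingly. The coordinates remain valid if $r_0\le\frac12$ was chosen small enough. The set $\ov U$ is a compact subset of the connected open set $\R^3\setminus\Y(\ov I)$. It therefore lies in a fixed smooth exterior domain which, for small $\epsilon$, does not meet the doubled vessel. The Sobolev inequality $\norm g_{L^6}\le C\norm{\nabla g}_{L^2}$ on that domain \cite[Section II.6]{Galdi}, applied to the even extension of $g$, gives $\int_Ug^2\le C$.

It remains to bound $\int_0^1\ov g^2$. Let $g_0(r,s)$ be the mean of $g$ in $\theta$, and set
\[
E(s)=\int_{\rho(s)}^{r_0}\big(\abs{\p_rg_0}^2+\abs{\p_sg_0}^2\big)\,r\,dr+\int_{r_0/2}^{r_0}g_0^2\,dr\,,\qquad\text{so that}\qquad\int_0^{1+r_0}E\le C\,.
\]
Radial integration and the Cauchy--Schwarz inequality give $g_0(r,s)^2\le C\abs{\log r}E(s)$ for $\rho(s)\le r\le r_0$. For $s\le1-\epsilon^2$ we have $\abs{\log\rho}\le CL$, so $\int_0^{1-\epsilon^2}\ov g^2\le CL$.

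For $1-\epsilon^2<s<1$ we integrate axially. By \eqref{eq:tip}, $-\rho\rho'\simeq\epsilon^2$ there, so $\rho$ is decreasing. For $1<s'<1+\epsilon^2$ we then have
\[
\ov g(s)^2\le C\abs{\log\rho(s)}E(s')+4\epsilon^2\int_s^{1+\epsilon^2}\abs{(\p_sg_0)(\rho(s),\tau)}^2\,d\tau\,.
\]
Average in $s'$ and integrate in $s$. Substitute $r=\rho(s)$, for which $r\le C\epsilon^2$ and $\abs{ds}\simeq\epsilon^{-2}r\,\abs{dr}$. This gives
\[
\int_{1-\epsilon^2}^1\ov g^2\le C\bigg(\epsilon^{-4}\int_0^{C\epsilon^2}\abs{\log r}\,r\,dr+1\bigg)\int_0^{1+r_0}E\le CL\,,
\]
which completes the proof. \hfill\qedsymbol

\end{document}
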